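\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sR}{\mathscr{R}}
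\newcommand{\sZ}{\mathscr{Z}}

\begin{document}
\title{The error term in dynamical tropicalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Babaee, the normalised preimages of a $p$-dimensional subvariety of the torus under $z\mapsto z^m$ converge to a tropical current. We prove that they have a complete asymptotic expansion in powers of $1/m$ on every smooth complete toric variety, and we compute the first correction. On smooth test forms the order of convergence lies between $1$ and $p+2$, except for certain cosets of subtori. On $C^\gamma$ forms, $0<\gamma\le1$, it is always exactly $\gamma$. We also attach to the subvariety a tropical cycle for which the error is $O(1/m)$ uniformly over all subvarieties of a given degree.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article is about the speed at which preimages under
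\[
\Phi_m:(\C^*)^n\longrightarrow(\C^*)^n,\qquad (z_1,\dots,z_n)\longmapsto(z_1^m,\dots,z_n^m),
\]
become tropical. The case $n=1$ shows what to hope for. Let $a\in\C^*$ and $b=-\log|a|$. Let $\varphi$ be a smooth function, with mean $f(x)$ on the circle $|z|=e^{-x}$. The $m$-th roots of $a$ are evenly spaced on the circle of radius $e^{-b/m}$, so there is an asymptotic expansion
\[
\frac1m\sum_{z^m=a}\varphi(z)\ \sim\ f(0)+\frac bm f'(0)+\frac{b^2}{2m^2}f''(0)+\cdots .
\]
The leading term forgets the point $a$, and the next one recovers its modulus.

From now on $1\le p\le n-1$, and $X$ is an arbitrary smooth complete toric variety with torus $(\C^*)^n$. Currents on the torus are extended by zero to $X$. For an algebraic subvariety $Z\subseteq(\C^*)^n$ of pure dimension $p$ we put
\[
\sZ_m:=m^{p-n}\,\Phi_m^*[Z].
\]
The degree of $Z$ is the degree of its closure in $\P^n$. We write $\Log(z)=(-\log|z_j|)_j$, and $\trop(Z)$ for the tropical fan of $Z$, whose support is the limit of $s\Log(Z)$ as $s\to0^+$. Babaee \cite[Theorems A and B]{Bab23} proved that, for irreducible $Z$,
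\begin{equation}\label{eq:babaee}
\sZ_m\longrightarrow\sT_{\trop(Z)}=\sum_\sigma w_\sigma\sT_\sigma
\end{equation}
on the torus, and also on a projective $X$ in which the closure of $Z$ is a tropical compactification. The limit is the complex tropical current of $\trop(Z)$; see Section~\ref{sec:prelim}. The proof is by compactness and gives no rate.

Our first theorem expands $\sZ_m$ to all orders. Choose a unimodular fan $\Sigma$ with support $\trop(Z)$; it need not be related to the fan of $X$. Let $\sigma\in\Sigma$ have dimension $p$ and linear span $H_\sigma$. The closure of $Z$ in $X_\Sigma$ meets the orbit $\cO(\sigma)$ in $w_\sigma$ points $a_1,\dots,a_{w_\sigma}$, counted with multiplicity. This orbit is a torus whose logarithm map has values in $\R^n/H_\sigma$, and we set
\[
b_\sigma:=\Log(a_1)+\dots+\Log(a_{w_\sigma})\in\R^n/H_\sigma .
\]
For $b\in\R^n$, let $\iota_b$ be contraction with the vector field $-\sum_j b_jz_j\,\partial/\partial z_j$.

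\begin{mtheorem}\label{thm:A}
Let $Z\subseteq(\C^*)^n$ be irreducible of dimension $p$. There are closed $(S^1)^n$-invariant currents $\sR_0,\sR_1,\dots$ on $X$, supported in the closure of $\Log^{-1}(\trop(Z))$, such that for all $N,m\ge1$ and all smooth $(p,p)$-forms $\varphi$ on $X$,
\[
\Big|\Big\langle\sZ_m-\sum_{k=0}^{N-1}\frac{\sR_k}{m^k},\ \varphi\Big\rangle\Big|\le \frac{C(X,Z,N)}{m^N}\,\|\varphi\|_{C^{N+p}} .
\]
The first two coefficients are
\[
\sR_0=\sT_{\trop(Z)},\qquad \langle\sR_1,\varphi\rangle=2\sum_{\dim\sigma=p}\langle\sT_\sigma,\ \iota_{b_\sigma}\partial\varphi\rangle .
\]
\end{mtheorem}

The order of convergence in \eqref{eq:babaee} is therefore $k(Z):=\inf\{k\ge1:\sR_k\ne0\}$. It cannot be large without being infinite.

\begin{mtheorem}\label{thm:B}
Let $Z\subseteq(\C^*)^n$ be irreducible of dimension $p$.
\begin{itemize}
\item[(a)] We have $k(Z)=1$ if and only if some $b_\sigma$ is non-zero. In particular $k(aZ)=1$ whenever $\Log(a)$ lies outside a certain affine subspace of dimension $p$.
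\item[(b)] If $Z$ is the translate of a subtorus by a point of $(S^1)^n$, then $k(Z)=\infty$. In all other cases $k(Z)\le p+2$.
\item[(c)] For every $n$ and $p$, the value $p+2$ is attained.
\end{itemize}
\end{mtheorem}

We next consider rougher test forms and the dependence on $Z$. For $0<\gamma\le1$, let $\|\cdot\|_{-\gamma}$ be the norm dual to the $C^\gamma$ norm of forms on $X$. Any $p+1$ of the coordinates $z_j$ satisfy on $Z$ a non-trivial polynomial relation of degree at most $\deg Z$. Let $h(Z)$ be the infimum of the numbers $h\geq 0$ such that, for every choice of $p+1$ coordinates, there is such a relation whose non-zero coefficients have moduli in $[1,e^h]$.

\begin{mtheorem}\label{thm:C}
Let $Z\subseteq(\C^*)^n$ be irreducible of dimension $p$ and degree $d$, and let $0<\gamma\le1$. For all $m\ge1$,
\[
\|\sZ_m-\sT_{\trop(Z)}\|_{-\gamma}\le C(X,d,\gamma)\Big(\frac{1+h(Z)}m\Big)^{\gamma}.
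\]
Moreover, $\liminf_{m\to\infty}m^\gamma\|\sZ_m-\sT_{\trop(Z)}\|_{-\gamma}>0$ for every such $Z$.
\end{mtheorem}

The cosets $\{z_{p+1}=\dots=z_n=e^{-h}\}$ show that the term $h(Z)$ is needed. It disappears if we allow a tropical cycle which is not a fan.

\begin{mtheorem}\label{thm:D}
For every $Z\subseteq(\C^*)^n$ of pure dimension $p$ and degree at most $d$, there is a tropical cycle $\cC\subseteq\R^n$ with positive integer weights, independent of $X$ and $m$, such that for all $m\ge1$,
\[
\|\sZ_m-\sT_{\frac1m\cC}\|_{-1}\le\frac{C(X,d)}m .
\]
The Hausdorff distance between $|\cC|$ and $\Log(Z)$ is bounded in terms of $n$ and $d$.
\end{mtheorem}

Thus $Z$ may move arbitrarily with $m$, as long as its degree is bounded. We do not determine the best dependence of the constants on $d$. The closest earlier results that we know of are the following.
\begin{itemize}
\item[(a)] Liu, Yang and You \cite{LYY} prove the equidistribution conjecture of Dinh and Sibony, with exponential speed, for all holomorphic endomorphisms of $\P^n$; see \cite{Taf} for hypersurfaces. For the iterates of a power map, their Theorem~A gives the bound $O(m^{-(1-\varepsilon)\gamma/2})$ on $C^\gamma$ forms, $0<\gamma\le2$, with a logarithmic factor comparable in role to our $h(Z)$. It concerns cycles that meet certain periodic subvarieties properly, and the limit is a multiple of a Green current. Our results are confined to $\Phi_m$, but they hold for every $Z$ and have the exact exponent.
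\item[(b)] Babaee and Dinh \cite{BD} extend \eqref{eq:babaee} to non-trivial valuations. Corollary~\ref{cor:family} gives the rate $1/m$ for one-parameter families.
\item[(c)] In codimension one, the Ronkin function provides a potential, and Passare and Rullg{\aa}rd \cite{PR} used it to define the spine of an amoeba. Mikhalkin and Rau \cite{MR} constructed spines for rational curves. The cycle in Theorem~\ref{thm:D} plays the role of a spine in any dimension and codimension.
\item[(d)] Computing the leading term of a degenerating integral in logarithmic coordinates is a known method; see Boucksom and Jonsson \cite{BJ}, and compare \cite{DHL}. We carry it to all orders. The use of coordinate projections in Section~\ref{sec:uniform} is classical, compare \cite{Berg}. The radial arguments in Sections~\ref{sec:A}--\ref{sec:uniform} are related to Lagerberg's Lelong numbers \cite{Lag} and to Berndtsson's strongly homogeneous currents \cite{Bern}.
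\end{itemize}

Section~\ref{sec:prelim} fixes notation and reduces our problems to invariant test forms. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:uniform}. Section~\ref{sec:apps} treats one-parameter families and the expansion of a line.

\section{Preliminaries on Tropical Currents and Invariant Forms}\label{sec:prelim}
We refer to \cite{Dem} for currents, and put $dd^c=\frac i\pi\partial\bar\partial$. We write $z_j=e^{-u_j}$ and $u=x+i\theta$, so that $x=\Log(z)$. \emph{Monomial coordinates} are those obtained from $u$ by an element of $\mathrm{GL}_n(\Z)$. For a $(p,0)$-form $\eta$ and multi-indices $I,J$, let
\[
|\eta|^2:=\frac{i^{p^2}}{(4\pi)^p}\,\eta\wedge\bar\eta,\qquad e_{IJ}:=\frac{i^{p^2}}{(4\pi)^p}\,du_I\wedge d\bar u_J .
\]
On $(\C^*)^p$ we have $|du_1\wedge\dots\wedge du_p|^2=dx\,d\theta/(2\pi)^p$. Note that $\iota_b$ is contraction with $\sum b_j\,\partial/\partial u_j$. We write $\iota_x$ for contraction with the Euler field $\sum x_j\,\partial/\partial u_j$.

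\begin{lemma}\label{lem:volume}
Let $\alpha_1,\dots,\alpha_p$ be linear forms with integer coefficients. There is a constant $D=D(\alpha,d)$ such that, for every $Z$ of pure dimension $p$ and degree at most $d$, and every Borel function $g\ge0$ on $\R^p$,
\[
\int_Z g(\alpha_1(x),\dots,\alpha_p(x))\,|d\alpha_1(u)\wedge\dots\wedge d\alpha_p(u)|^2\le D\int_{\R^p}g .
\]
\end{lemma}
\begin{proof}
The integrand is the pullback of $g\,dx\,d\theta/(2\pi)^p$ by the morphism $(e^{-\alpha_i(u)})_i:Z\to(\C^*)^p$. B\'ezout's inequality bounds the number of isolated points in its fibres, and we change variables.
\end{proof}

\subsection{Complex Tropical Currents}
Let $\sigma\subseteq\R^n$ be a $p$-dimensional polyhedron parallel to a rational $p$-dimensional subspace $H_\sigma$. Monomial coordinates $z=(z',z'')\in(\C^*)^p\times(\C^*)^{n-p}$ are \emph{adapted} to $\sigma$ if $H_\sigma=\{x''=0\}$. Then $x''$ has a constant value $x''_\sigma$ on $\sigma$. The current $\sT_\sigma$ is the Haar average, over all $a$ with $\Log(a)=x''_\sigma$, of the currents of integration along the \emph{leaves}
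\[
\{z''=a\}\cap\Log^{-1}(\sigma^\circ).
\]
For a weighted rational polyhedral complex $\cC$ of dimension $p$, set $\sT_\cC=\sum w_\sigma\sT_\sigma$. This current is closed if and only if $\cC$ is balanced, that is, a tropical cycle \cite{Bab14,BH}. Since the leaves have dimension $p$, the number $\langle\sT_\sigma,\iota_b\partial\varphi\rangle$ depends only on $b$ modulo $H_\sigma$.

\subsection{Invariant Forms}
Invariance always refers to $(S^1)^n$. An invariant $(p,p)$-form can be written on the torus as $\varphi=\sum f_{IJ}(x)\,e_{IJ}$. For $s>0$ we put
\[
\varphi_s:=s^p\sum f_{IJ}(sx)\,e_{IJ},
\]
which does not depend on the monomial coordinates. Since $\Phi_m^*\varphi_{1/m}=m^p\varphi$ and $\Phi_m$ is a covering of degree $m^n$, changes of variables give
\begin{equation}\label{eq:scale}
\langle\sZ_m,\varphi\rangle=\int_Z\varphi_{1/m},\qquad \langle\sT_{s\sigma},\varphi\rangle=\langle\sT_\sigma,\varphi_s\rangle .
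\end{equation}

The variety $X$ is covered by finitely many \emph{charts} $\C^n$ with monomial coordinates. In a chart, put $W_I(x)=\exp(-\sum_{i\in I}|x_i|)$. We have $dz_j=-z_jdu_j$ and $\partial/\partial x_j=-z_j\partial/\partial z_j-\bar z_j\partial/\partial\bar z_j$. Hence the coefficients of an invariant form on $X$, of any bidegree, satisfy
\begin{equation}\label{eq:coeff}
|\nabla^kf_{IJ}|\le C_{A,k}\,\|\varphi\|_{C^k}\,W_IW_J\qquad\text{on }\{x_1,\dots,x_n\ge-A\}.
\end{equation}
With a fixed invariant partition of unity, we can write $\varphi$ as a sum of forms supported in fixed compact subsets of the charts. We call such forms \emph{local}. For them \eqref{eq:coeff} holds on all of $\R^n$.

For a Borel set $S\subseteq Z$ and a $(p,0)$-form $\eta$, put
\[
\|\eta\|_{I,S}^2:=s^p\int_SW_I(sx)^2\,|\eta|^2 .
\]
By the Cauchy--Schwarz inequality, a local form satisfies
\begin{equation}\label{eq:CS}
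\Big|\int_S\varphi_s\Big|\le C\|\varphi\|_{C^0}\sum_I\|du_I\|_{I,S}^2 .
\end{equation}
Suppose that $\Log(S)$ lies within distance $\rho$ of an affine subspace of dimension $p-1$. Its projection to $\R^I$ is then contained in a slab of width $O(\rho)$. Lemma~\ref{lem:volume} gives
\begin{equation}\label{eq:slab}
\|du_I\|^2_{I,Z}\le C,\qquad \|du_I\|^2_{I,S}\le C\rho s,
\end{equation}
where $C$ depends only on $X$ and a bound for $\deg Z$. Taking for $\varphi$ the $p$-th power of an invariant Hermitian metric, we see that the masses of the $\sZ_m$ on $X$ are bounded by a constant of the same kind.

\begin{lemma}\label{lem:average}
Let $\varphi^\natural$ be the average of $\varphi$ over $(S^1)^n$. If $\deg Z\le d$ and $k\ge1$, then
\[
|\langle\sZ_m,\varphi-\varphi^\natural\rangle|\le C(X,d,k)\,m^{-k}\|\varphi\|_{C^k}.
\]
\end{lemma}
\begin{proof}
Let $G(\vartheta)$ be the value of $\sZ_m$ on the rotation of $\varphi$ by $\vartheta\in\R^n$. The mass bound gives $\|G\|_{C^k}\le C\|\varphi\|_{C^k}$. The function $G$ has period $2\pi/m$ in each variable, and its mean is $\langle\sZ_m,\varphi^\natural\rangle$. A function with these periods differs from its mean by at most $C/m$ times the supremum of its gradient, and its derivatives have mean zero. Apply this $k$ times.
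\end{proof}

\subsection{Tropical Compactifications}
Let $Z$ be irreducible, and let $\Sigma$ be as in the introduction. The closure of $Z$ in $X_\Sigma$ is compact. It meets the orbit of each $p$-dimensional cone $\sigma$ in a finite set, with total intersection multiplicity $w_\sigma\geq 1$; see \cite{Tev,ST} and \cite[Section 5.2]{Bab23}. Choose adapted coordinates with $\sigma=\R^p_{\ge0}\times\{0\}$. The affine piece of $X_\Sigma$ attached to $\sigma$ is $\C^p\times(\C^*)^{n-p}$, and the intersection points are $(0,a_1),\dots,(0,a_{w_\sigma})$. By a \emph{box} for $\sigma$ we mean a product $B=B'\times B''$ of closed balls, with $B'\subseteq\R^p_{>0}$ and $B''$ centred at $0$, such that $B\cap\trop(Z)=B'\times\{0\}$.

\begin{lemma}\label{lem:sheets}
Let $B$ be a box for $\sigma$. For small $s$, the map
\[
z':Z\cap\Log^{-1}(B/s)\longrightarrow\Log^{-1}(B'/s)
\]
is a ramified covering with $w_\sigma$ sheets. As $s\to0$, the values of $z''$ on its fibres tend uniformly to $a_1,\dots,a_{w_\sigma}$.
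\end{lemma}
\begin{proof}
Let $z^k\in Z$ and $s_k\to0$, with $s_k\Log(z^k)\in B$. Along a subsequence, $z^k$ converges to a point of some orbit $\cO(\tau)$, $\tau\in\Sigma$, and $s_k\Log(z^k)$ converges to some $x\in B$. The points $\Log(z^k)$ stay at bounded distance from $\tau$. Thus $x\in\tau\cap B\subseteq\sigma^\circ$, so $\tau=\sigma$ and the limit of $z^k$ is one of the $(0,a_i)$. Conversely, near these points $z'$ is a finite map of total degree $w_\sigma$ from the closure of $Z$ onto a neighbourhood of $0$, and $x''$ is bounded. That neighbourhood contains $\Log^{-1}(B'/s)$ for small $s$.
\end{proof}

\section{A Proof for Theorem \ref{thm:A}}\label{sec:A}
For a smooth invariant $(p,p)$-form $\varphi$ on $X$ and $0<s\le1$, set $F(s)=\int_Z\varphi_s$. We show that $F$ is smooth up to $s=0$, and then compute $F(0)$ and $F'(0)$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Step 1. Let $Y$ be a resolution of the closure of $Z$ in $X$ on which the preimage of the toric boundary has simple normal crossings. Cover $Y$ by finitely many unit polydiscs with the following properties. The coordinates $y=(y_1,\dots,y_p)$ extend to a neighbourhood of the closed polydisc, this neighbourhood is mapped into a chart of $X$, and in that chart
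\[
z_j=\epsilon_j(y)\prod_{k=1}^py_k^{v_{kj}},\qquad v_k=(v_{kj})_j\in\Z^n_{\ge0},
\]
with $\epsilon_j$ holomorphic and nowhere zero. Some $v_k$ may vanish. With $\ell_k=-\log|y_k|$ and $g=\Log(\epsilon)$, we have
\[
x=\sum_k\ell_kv_k+g(y).
\]
In particular the cone $\tau$ spanned by the $v_k$ lies in $\trop(Z)$.

Put $\Omega=\bigwedge_k(-dy_k/y_k)$, so that $|\Omega|^2$ is the product of $d\ell$ and the Haar probability measure in the arguments of $y$. Then $du_I=A_I\Omega$, where $A_I$ is the $I$-th minor of the matrix with holomorphic columns
\[
V_k=-y_k\,\partial u/\partial y_k=v_k+y_k\,\partial\log\epsilon/\partial y_k .
\]
Let $P_J$ be the set of those $k$ with $v_{kj}\ne0$ for some $j\in J$. For $\lambda\in\R^p_{\ge0}$ and $0\le s\le1$,
\begin{equation}\label{eq:dichotomy}
W_J\Big(\sum_k\lambda_kv_k+sg(y)\Big)\le C\prod_{k\in P_J}e^{-\lambda_k},\qquad |A_J(y)|\le C\prod_{k\notin P_J}|y_k| .
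\end{equation}
Using a partition of unity $\{\chi\}$ on $Y$, we write $F(s)$ as a finite sum of terms
\begin{equation}\label{eq:term}
s^p\int G(s\ell,y,s)\,|\Omega|^2,\qquad G(\lambda,y,s)=\chi(y)A_I(y)\overline{A_J(y)}\,f_{IJ}\Big(\sum_k\lambda_kv_k+sg(y)\Big).
\end{equation}

\smallskip
Step 2. By \eqref{eq:coeff} and \eqref{eq:dichotomy}, the derivatives of $G$ of order at most $q$ are bounded by $C\|\varphi\|_{C^q}\prod_{k\in P_J}e^{-\lambda_k}$. Moreover $G$ vanishes on $\{y_k=0\}$ when $k\notin P_J$. Let $r_k$ be the operator which sets $y_k=0$, and decompose
\[
G=\sum_{E\subseteq\{1,\dots,p\}}G_E,\qquad G_E=\prod_{k\in E}r_k\prod_{k\notin E}(1-r_k)\,G .
\]
The function $G_E$ is zero unless $E\subseteq P_J$, and it does not depend on the $y_k$ with $k\in E$. By the fundamental theorem of calculus in each of the other $y_k$, its derivatives in $(\lambda,s)$ of order at most $N$ are bounded by
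\[
C\|\varphi\|_{C^{N+p}}\prod_{k\in E}e^{-\lambda_k}\prod_{k\notin E}e^{-\ell_k}.
\]
Substitute $\lambda_k=s\ell_k$ for $k\in E$ only. The contribution of $G_E$ to \eqref{eq:term} becomes
\begin{equation}\label{eq:GE}
s^{p-|E|}\int G_E(\lambda_E,\,s\ell_{E^c},\,y_{E^c},\,s)\ d\lambda_E\prod_{k\notin E}\frac{d\ell_k\,d\arg y_k}{2\pi}.
\end{equation}
Each differentiation in $s$ costs at most a factor $C(1+|\ell_{E^c}|)$, which the exponentials absorb. Hence $F$ extends smoothly to $[0,1]$, and $\|F\|_{C^N}\le C\|\varphi\|_{C^{N+p}}$.

\smallskip
Step 3. For an arbitrary smooth $\varphi$, define $\langle\sR_k,\varphi\rangle=F^{(k)}(0)/k!$, where $F$ is attached to $\varphi^\natural$. These are invariant currents on $X$. The estimate of the theorem follows from \eqref{eq:scale}, Lemma~\ref{lem:average} and Taylor's formula. The $\sZ_m$ are closed and asymptotic expansions are unique, so the $\sR_k$ are closed. The derivatives of \eqref{eq:GE} at $s=0$ involve only the jets of $f_{IJ}$ along $\tau$, which proves the assertion on supports. Both sides of the formulas for $\sR_0$ and $\sR_1$ are invariant, so it remains to verify them for invariant $\varphi$.

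\smallskip
Step 4. On invariant forms $\partial=\frac12\sum du_j\wedge\partial/\partial x_j$. Therefore $2(\iota_x\partial+\partial\iota_x)$ acts on the coefficients of an invariant $(p,p)$-form as $p+x\cdot\nabla$, and
\[
s\frac{d}{ds}\varphi_s=2\,\iota_x\partial\varphi_s+2\,\partial\iota_x\varphi_s .
\]
In the frame $dy_k/y_k$, $d\bar y_k/\bar y_k$, the coefficients of these three forms and of $\iota_x\varphi_s$ are $O\big((1+|\ell|)e^{-s\sum\ell_k}\big)$, by \eqref{eq:coeff} and \eqref{eq:dichotomy}. We may thus differentiate $F$ under the integral sign. Stokes' theorem, applied with cut-off functions $\psi(x/R)$ and $R\to\infty$, gives $\int_Z\partial\iota_x\varphi_s=0$. Writing $\partial\varphi=\sum f_{KJ}\,e_{KJ}$ with $|K|=p+1$, we obtain
\[
F'(s)=2s^p\sum_{K,J}\int_Zf_{KJ}(sx)\,\iota_xe_{KJ}.
\]
On a polydisc we have $\iota_xdu_K=B_K\Omega$, where
\[
B_K={\det}_K(x,V_1,\dots,V_p)={\det}_K\Big(g+\sum_k\ell_k(v_k-V_k),\,V_1,\dots,V_p\Big).
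\]
Since $v_k-V_k=O(|y_k|)$, the function $B_K$ is bounded, and it tends to $\det_K(g(0),v_1,\dots,v_p)$ as $y\to0$.

Now substitute $\lambda=s\ell$ in all variables, both in $F(s)$ and in $F'(s)$. Then $|y_k|=e^{-\lambda_k/s}\le e^{-\lambda_k}$. By \eqref{eq:dichotomy} the integrands are dominated by $Ce^{-\sum\lambda_k}$, and $y\to0$ almost everywhere as $s\to0$. If the $v_k$ are linearly dependent, all $A_J(0)$ vanish and the polydisc contributes nothing in the limit. Otherwise, let $\mu$ be the index of $\sum\Z v_k$ in $H_\tau\cap\Z^n$. The contributions to $F(0)$ and $F'(0)$ are then
\[
\chi(0)\,\mu\,\langle\sT_\tau,\varphi\rangle\qquad\text{and}\qquad 2\chi(0)\,\mu\,\langle\sT_\tau,\iota_{g(0)}\partial\varphi\rangle .
\]
Each $\tau$ lies in $\trop(Z)$. So there are bounded measurable functions $w(x)$ and $b(x)$ on the $p$-dimensional cones $\sigma\in\Sigma$, with values in $\R$ and $\R^n/H_\sigma$ and independent of $\varphi$, such that
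\begin{equation}\label{eq:shape}
F(0)=\sum_\sigma\langle\sT_\sigma,w(x)\varphi\rangle,\qquad F'(0)=2\sum_\sigma\langle\sT_\sigma,\iota_{b(x)}\partial\varphi\rangle .
\end{equation}

\smallskip
Step 5. Let $f$ be a smooth function supported in a box for $\sigma$, and take $\varphi=f(x)\,|du'|^2$, where $du'=du_1\wedge\dots\wedge du_p$. Identify $\R^n/H_\sigma$ with the space of the variables $x''$. By Lemma~\ref{lem:sheets},
\begin{equation}\label{eq:test}
F(s)=w_\sigma\int f(x',0)\,dx'+s\int b_\sigma\cdot\nabla_{x''}f(x',0)\,dx'+o(s).
\end{equation}
By \eqref{eq:shape}, the same formula holds with $w(x')$ and $b(x')$ inside the integrals in place of $w_\sigma$ and $b_\sigma$. As $f$ is arbitrary, $w=w_\sigma$ and $b=b_\sigma$ almost everywhere on $\sigma$.
\end{proof}

\section{A Proof for Theorem \ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of (a)]
The first assertion follows from the formula for $\sR_1$ and from \eqref{eq:test}. Replacing $Z$ by $aZ$ adds $w_\sigma\Log(a)$ to $b_\sigma$, which gives the second.
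\end{proof}

\begin{proof}[Proof of (b)]
If $Z$ is a subtorus translated by a point of $(S^1)^n$, then $F$ is constant for every invariant $\varphi$, so $k(Z)=\infty$.

Suppose conversely that $k(Z)>p+2$. Let $\chi\ge0$ be a smooth compactly supported function on $\R^n$, equal to $1$ near $0$, and put
\[
\varphi=\chi(x)\sum_{|K|=p+1}|\iota_xdu_K|^2,\qquad\text{so that}\qquad F(s)=s^{p+2}\int_Z\chi(sx)\sum_K|\iota_xdu_K|^2 .
\]
The Euler field is tangent to the leaves of $\sT_{\trop(Z)}$, so $F(0)=0$. Our assumption then gives $F(s)=O(s^{p+3})$. By Fatou's lemma, all the forms $\iota_xdu_K$ vanish on $Z_{\rm reg}$. This means that the Euler field is tangent to $Z_{\rm reg}$.

Hence the flow $\rho_t(x,\theta)=(tx,\theta)$ preserves $Z_{\rm reg}$ locally, for $t$ near $1$. Let $V\subseteq\C^n$ be a tangent space of $Z_{\rm reg}$ in the coordinates $u$, and let $\mathsf J$ be multiplication by $i$. Both $V$ and $\rho_tV$ are complex subspaces, so $V$ is stable under
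\[
\mathsf J^{-1}\rho_t^{-1}\mathsf J\rho_t:(x,\theta)\longmapsto(tx,\theta/t).
\]
Taking $t\ne1$, we find that $V=H\oplus iH$ for a real subspace $H$. The Gauss map of the connected manifold $Z_{\rm reg}$ is holomorphic and takes values in the real Grassmannian, so it is constant. The stabiliser of $Z$ is therefore an algebraic group of dimension $p$, and $Z$ is a coset of a subtorus. Tangency of the Euler field gives $\Log(Z)\subseteq H$, hence $\Log(Z)=H$, and $Z$ meets $(S^1)^n$.
\end{proof}

\begin{proof}[Proof of (c)]
First let $n=p+1$. We begin with a general formula. Suppose that the average of $[Z]$ over $(S^1)^n$ equals $\sT_\cF+dd^c(v\circ\Log)$, where $\cF$ is a weighted fan and $v\in L^1(\R^n)$. For an invariant $\varphi$, write $dd^c\varphi=q(x)\,dx\,d\theta/(2\pi)^n$. The coefficients of $\varphi$ and their derivatives are bounded by \eqref{eq:coeff}. So we may integrate by parts with cut-off functions $\psi(x/R)$, and we get
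\begin{equation}\label{eq:ronkin}
F(s)=\langle\sT_\cF,\varphi\rangle+s^{p+2}\int_{\R^n}v(x)\,q(sx)\,dx .
\end{equation}
In particular $k(Z)\ge p+2$.

Now let $Z=\{P=0\}$, where
\[
P=P_0+z_1\cdots z_n,\qquad P_0=\prod_{j=1}^n(1+z_j)^2 .
\]
Write $P=A(1+z_1)^2+Bz_1$, with $A,B$ coprime polynomials in the other variables. The discriminant $B(4A+B)$ is divisible by $z_2$ exactly once, so $P$ is irreducible. It is not a binomial, so $Z$ is not a coset.

The average of the divisor of $P_0$ is the current of a weighted fan. By the Lelong--Poincar\'e equation, we may take for $v(x)$ the mean of $\log|P/P_0|$ over $\Log^{-1}(x)$. The mean of $\log|P|$ is at least $\log|c_\alpha|-\langle\alpha,x\rangle$ for each term $c_\alpha z^\alpha$ at a vertex of the Newton polytope \cite{PR}. Here the polytope is $[0,2]^n$ and these $c_\alpha$ equal $1$. By Jensen's formula, the maximum of these lower bounds is the mean of $\log|P_0|$, so $v\ge0$. On the other hand,
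\[
\log|P/P_0|\le\prod_{j=1}^n\frac{|z_j|^{1/2}}{|1+z_j|},
\]
and the right-hand side is integrable for $dx\,d\theta$. Thus $v\in L^1$, and $k(Z)=p+2$ by (b).

For $n>p+1$, use $Z\times\{(1,\dots,1)\}$. The restriction of $\varphi$ to the subtorus $(\C^*)^{p+1}$ still has bounded coefficients with bounded derivatives, so \eqref{eq:ronkin} applies to it.
\end{proof}

\section{Uniform Estimates}\label{sec:uniform}

\subsection{Hyperplane Arrangements}
Fix $d\ge1$. For each set $K$ of $p+1$ coordinates, and each pair of distinct monomials $z^\alpha,z^\beta$ of degree at most $d$ in these coordinates, list the vector $\alpha-\beta$. We obtain non-zero vectors $\nu_1,\dots,\nu_M$, with repetitions, which span $\R^n$. For $c\in\R^M$ put
\[
l_i(x)=\langle\nu_i,x\rangle-c_i,
\]
and let $\cA(c)$ be the polyhedral complex cut out by the hyperplanes $\{l_i=0\}$. For a cell $\tau$, let $I(\tau)$ be the set of those $i$ for which $l_i$ vanishes identically on $\tau$.

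\begin{definition}
A subvariety $Z$ is \emph{$r$-close} to $\cA(c)$ if, for every $x\in\Log(Z)$, the $\nu_i$ with $|l_i(x)|\le r$ span a space of dimension at least $n-p$. The complex $\cA(c)$ is \emph{$L$-wide} if every cell $\tau$ contains a point at which $|l_i|>L$ for all $i\notin I(\tau)$.
\end{definition}

\begin{lemma}\label{lem:close}
For each $K$, let $\sum_\alpha t_{K,\alpha}z^\alpha$ be a non-zero polynomial of degree at most $d$ in the coordinates of $K$ which vanishes on $Z$. If the index $i$ corresponds to $(K,\alpha,\beta)$, put $c_i=\log|t_{K,\alpha}/t_{K,\beta}|$ when both coefficients are non-zero, and $c_i=0$ otherwise. Then $Z$ is $r_0$-close to $\cA(c)$, where $r_0=\log\binom{d+p+1}{p+1}$.
\end{lemma}
\begin{proof}
At a point of $Z$, the two largest terms of each polynomial differ in modulus by a factor of at most $e^{r_0}$. So for each $K$ there is a vector $\nu_i$ supported in $K$ with $|l_i(x)|\le r_0$. The common kernel of these vectors cannot project onto any $\R^K$. It therefore has dimension at most $p$.
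\end{proof}

The following proposition is the main estimate of this section.

\begin{proposition}\label{prop:key}
There is a constant $\kappa=\kappa(n,d)$ with the following property. Let $r\ge1$, let $\cA(c)$ be $\kappa r$-wide, and let $Z$ be of pure dimension $p$, of degree at most $d$, and $r$-close to $\cA(c)$. Then there are integer weights $0\le w_\sigma\le\kappa$ on the $p$-cells of $\cA(c)$, independent of $X$, which define a tropical cycle $\cC$ such that
\begin{equation}\label{eq:key}
\Big|\int_Z\varphi_s-\langle\sT_\cC,\varphi_s\rangle\Big|\le C(X,d)\,rs\,\|\varphi\|_{C^1}
\end{equation}
for all $s>0$ and all invariant $C^1$ forms $\varphi$ on $X$. After the cells of weight zero are discarded, the Hausdorff distance between $|\cC|$ and $\Log(Z)$ is at most $C(n,d)\,r$.
\end{proposition}

\begin{proof}
The constants in Steps 1--3 depend only on $X$ and $d$, and those in Step 1 only on $n$ and $d$. None of them depends on $\kappa$, which is fixed in Step 4.

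\smallskip
Step 1. \emph{The weights.} Only finitely many subspaces occur as $H_\sigma$ for a $p$-cell $\sigma$, and we fix adapted coordinates for each. Let $\pi_\sigma(x)=(x',x''_\sigma)$ be the projection onto the affine span of $\sigma$. There is a constant $\kappa_1$ such that $|x-\pi_\sigma(x)|\le\kappa_1r$ whenever $|l_i(x)|\le r$ for $n-p$ indices $i\in I(\sigma)$ with independent $\nu_i$. Choose $\kappa_2\ge2$ with $\kappa_2\ge4\kappa_1\max|\nu_i|$. Put $R=\kappa_2r$ and
\begin{align*}
\sigma_R&=\{x\in\sigma:\ |l_i(x)|>R\text{ for all }i\notin I(\sigma)\},\\
U_\sigma&=\{x\in\R^n:\ \pi_\sigma(x)\in\sigma_R,\ |x-\pi_\sigma(x)|<2\kappa_1r\}.
\end{align*}
We take $\kappa\ge\kappa_2$, so that $\sigma_R$ is non-empty. It is convex and relatively open, and we identify it with a subset of $\R^p$ by means of $x'$.

On $U_\sigma$ we have $|l_i|<R/2$ for $i\in I(\sigma)$. For the other indices $|l_i|>R/2$, and $l_i$ has the same sign as on $\sigma^\circ$. The sets $U_\sigma$ are therefore disjoint. Since $R/2\ge r$, closeness also gives $|x-\pi_\sigma(x)|\le\kappa_1r$ on $Z_\sigma:=Z\cap\Log^{-1}(U_\sigma)$. Hence
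\[
z':Z_\sigma\longrightarrow\Log^{-1}(\sigma_R)\subseteq(\C^*)^p
\]
is proper. Its fibres are compact analytic subsets of a torus, so they are finite. We define $w_\sigma\ge0$ as the degree of this ramified covering. It is bounded by B\'ezout's inequality.

Let $\Gamma$ be the union of the affine spans of the $(p-1)$-cells; their number is bounded. Suppose that $x\in\sigma\setminus\sigma_R$, so that $|l_i(x)|\le R$ for some $i\notin I(\sigma)$. As $\sigma_R\ne\varnothing$, this $l_i$ is not constant on $\sigma$, and so $x$ is within $Cr$ of $\Gamma$. By closeness, every $x\in\Log(Z)$ satisfies $\pi_\sigma(x)\in\sigma$ and $|x-\pi_\sigma(x)|\le\kappa_1r$ for some $p$-cell $\sigma$. Consequently $\Log(Z)\setminus\bigcup U_\sigma$ also lies within $Cr$ of $\Gamma$.

\smallskip
Step 2. \emph{The sheets are exponentially flat.} Assume that $w_\sigma>0$, and let $\delta$ be the distance from $x'$ to the boundary of $\sigma_R$. It is finite, because the $\nu_i$ span $\R^n$. Write each coordinate $x_i$ of each chart of $X$ as
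\[
x_i=\alpha_i(x)+\beta_i(x),
\]
where $\alpha_i$ and $\beta_i$ are integer linear forms in $x'$ and in $x''$, respectively. Let $\xi$ be the constant multiple of $e^{-\beta_i(u)}$, with positive factor, which has modulus $1$ above $\sigma$. Then $e^{-Cr}\le|\xi|\le e^{Cr}$ on $Z_\sigma$.

Consider the monic polynomial of degree $w_\sigma$ whose roots are the values of $\xi$ on the fibre over $z'$. Its coefficients are holomorphic on $\Log^{-1}(\sigma_R)$ and bounded by $e^{Cr}$. By Cauchy's inequalities, the term of exponent $\mathbf k\in\Z^p$ in their Laurent series has modulus at most $e^{Cr-|\mathbf k|\delta}$. Let $Q$ be the monic polynomial formed by the constant terms. It follows that $|Q(\xi)|\le e^{Cr-\delta}$ on $Z_\sigma\cap\{\delta\ge1\}$. There $\xi$ lies within $e^{(Cr-\delta)/w_\sigma}$ of a root of $Q$. Since $|\xi|\ge e^{-Cr}$, we can take logarithms and find a constant $\kappa_3$ with the following property. For each integer $k\ge0$, the values of $\beta_i(x)$ on the shell
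\[
S_k=\{z\in Z_\sigma:\ k\le\delta-\kappa_3r<k+1\}
\]
lie in a subset of $\R$ of measure at most $Ce^{-k/C}$.

\smallskip
Step 3. \emph{Proof of \eqref{eq:key}.} We may assume that $\varphi$ is local and that $\|\varphi\|_{C^1}\le1$. The leaves of the $\sT_\sigma$ lie in subvarieties of bounded degree, so \eqref{eq:CS} and \eqref{eq:slab} apply to them as well as to $Z$. Both terms on the left of \eqref{eq:key} are thus bounded, and we may assume that $rs\le1$.

Let $\sigma^*=\sigma_R\cap\{\delta\ge\kappa_3r\}$. The sets $\sigma\setminus\sigma^*$, and the image under $\Log$ of the complement in $Z$ of all the shells, lie within $Cr$ of $\Gamma$. By \eqref{eq:slab} they contribute $O(rs)$. It remains to compare, for each $\sigma$, the integral over $\bigcup_kS_k$ with the part of $w_\sigma\langle\sT_\sigma,\varphi_s\rangle$ above $\sigma^*$.

Put $\Theta_I=\bigwedge_{i\in I}d\alpha_i(u)$ and $\Delta_I=du_I-\Theta_I$. The form $\Delta_I$ is a signed sum of the forms
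\[
\eta_E=\bigwedge_{i\in I\setminus E}d\alpha_i(u)\wedge\bigwedge_{i\in E}d\beta_i(u),\qquad\varnothing\ne E\subseteq I .
\]
On $Z_\sigma$, the function $\beta_i(x)$ is within $Cr$ of its constant value $\beta_i(\sigma)$ on $\sigma$. As $rs\le1$,
\[
W_I(sx)\le C\prod_{i\in I\setminus E}e^{-s|\alpha_i(x)+\beta_i(\sigma)|}.
\]
Apply Lemma~\ref{lem:volume} to the $p$ linear forms occurring in $\eta_E$. Each $\alpha_i$ contributes a factor $1/s$, and by Step 2 each $\beta_i$ contributes a factor $Ce^{-k/C}$ on $S_k$. This proves the first of the estimates
\[
\|\Delta_I\|^2_{I,S_k}\le Cse^{-k/C},\qquad\|\Theta_I\|^2_{I,Z_\sigma}\le C,\qquad\|du_I\|^2_{I,S_k}\le C(r+k)s .
\]
The second is the same computation with $E=\varnothing$. The third follows from \eqref{eq:slab}, because $\Log(S_k)$ is within $C(r+k)$ of $\Gamma$.

We have
\[
du_I\wedge d\bar u_J-\Theta_I\wedge\overline{\Theta}_J=\Delta_I\wedge d\bar u_J+du_I\wedge\overline{\Delta}_J-\Delta_I\wedge\overline{\Delta}_J .
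\]
By \eqref{eq:coeff} and the Cauchy--Schwarz inequality on each shell, replacing $du_I\wedge d\bar u_J$ by $\Theta_I\wedge\overline\Theta_J$ in $\varphi_s$ changes the integral by at most
\[
C\sum_{k\ge0}\Big(\sqrt{se^{-k/C}}\sqrt{(r+k)s}+se^{-k/C}\Big)=O(rs).
\]
Next, $|f_{IJ}(sx)-f_{IJ}(s\pi_\sigma(x))|\le Crs\,W_I(sx)W_J(sx)$ on $Z_\sigma$. So replacing $x$ by $\pi_\sigma(x)$ in the coefficients costs $O(rs)$ as well. The resulting integrand is the pullback by $z'$ of the restriction of $\varphi_s$ to a leaf of $\sT_\sigma$. Its integral is the part of $w_\sigma\langle\sT_\sigma,\varphi_s\rangle$ above $\sigma^*$. This proves \eqref{eq:key}.

\smallskip
Step 4. \emph{Balancing.} In this step and the next we use \eqref{eq:key} with $X=\P^n$. The hypotheses and the weights are unchanged if $Z$ and $\cA(c)$ are translated together. Let $\tau$ be a $(p-1)$-cell, and move to the origin the point of $\tau$ provided by wideness. Put $s=\max|\nu_i|/(\kappa r)$. In the ball of radius $1/s$, the complex $\cC$ agrees with a weighted fan $\cF$, which belongs to a finite list depending only on $n$ and $d$.

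For each unbalanced fan $\cF$ in the list, $\sT_\cF$ is not closed. By averaging and rescaling, we can fix a smooth invariant form with compact support in $\{|x|<1\}$ such that the $(p,p)$-component $\varphi$ of its differential satisfies $\langle\sT_\cF,\varphi\rangle=1$. The form $\varphi_s$ is again the $(p,p)$-component of the differential of a compactly supported form. So if this fan occurs at $\tau$, then $\int_Z\varphi_s=0$ and $\langle\sT_\cC,\varphi_s\rangle=1$. Now \eqref{eq:key} gives $1\le C/\kappa$. We fix $\kappa$ so large that this is impossible, and larger than the bound on the weights.

\smallskip
Step 5. \emph{The Hausdorff distance.} Let $\rho$ be a smooth convex function on $\R^n$, with positive definite Hessian at $0$, which equals $|x|$ for $|x|\ge1$. Let $\chi\ge0$ be smooth, radially non-increasing, equal to $1$ near the closed unit ball, and supported in $\{|x|<2\}$. Put $\varphi=\chi\,(dd^c\rho)^p$ and $\rho^s(x)=\rho(sx)/s$, so that $\varphi_s=\chi(sx)(dd^c\rho^s)^p$. If $s\le t$, then $\rho^s-\rho^t$ is supported in $\{|x|\le1/s\}$. By Stokes' theorem, every closed positive current $\sT$ of bidimension $(p,p)$ satisfies
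\[
\langle\sT,\varphi_s\rangle=\langle\sT,\chi(sx)(dd^c\rho^t)^p\rangle\ge\langle\sT,\varphi_t\rangle .
\]
If $0\in\Log(Z)$, take $t=1$. Lelong's lower bound for the volume of an analytic set gives $\int_Z\varphi_s\ge1/C$ for $s\le1$. If $0$ lies in a cell of positive weight, let $t\to\infty$. The tangent cone of the cell at $0$ belongs to a finite list, so $\langle\sT_\cC,\varphi_s\rangle\ge1/C$ for all $s$. In both cases \eqref{eq:key}, with $s$ a small constant multiple of $1/r$, shows that both $\Log(Z)$ and $|\cC|$ meet the ball of radius $2/s$. We conclude by translation.
\end{proof}

\subsection{Proofs for Theorems \ref{thm:C} and \ref{thm:D}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma~\ref{lem:close}, $Z$ is $r$-close to $\cA(0)$ with $r=r_0+h(Z)+1$. The cells of $\cA(0)$ are cones, so this complex is $L$-wide for every $L$. Proposition~\ref{prop:key}, together with \eqref{eq:scale} and Lemma~\ref{lem:average}, gives a tropical fan $\cC$ with $\|\sZ_m-\sT_\cC\|_{-1}\le Cr/m$. By Theorem~\ref{thm:A}, $\sT_\cC=\sT_{\trop(Z)}$.

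Let $\gamma<1$ and $0<\varepsilon\le1$. A form of $C^\gamma$ norm $1$ is uniformly within $C\varepsilon^\gamma$ of a form of $C^1$ norm at most $C\varepsilon^{\gamma-1}$. Taking $\varepsilon=r/m$ and using the mass bound, we obtain the upper estimate when $r\le m$. When $r>m$, the mass bound alone suffices.

For the lower estimate, use the notation of Lemma~\ref{lem:sheets}. Let $f$ be a smooth function supported in a box for $\sigma$, with $\int f(x',0)\,dx'=1$. Let $\psi$ be a smooth function of mean $1$ on the circle, vanishing near the arguments of the last coordinates of $a_1,\dots,a_{w_\sigma}$. The form
\[
\psi(\arg z_n^m)\,f(x)\,|du'|^2
\]
has $C^\gamma$ norm $O(m^\gamma)$. It vanishes on $\Phi_m^{-1}(Z)$ for large $m$, whereas $\sT_{\trop(Z)}$ takes the value $w_\sigma\ge1$ on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma~\ref{lem:close}, $Z$ is $r_0$-close to some $\cA(c^0)$. We make the arrangement wide by moving $c^0$ a bounded distance.

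For each choice of $n$ independent vectors among the $\nu_j$, the corresponding hyperplanes meet in a point $v(c)$ which depends linearly on $c$. Let $\Lambda$ be the finite set of all the linear forms $c\mapsto l_i(v(c))$. We claim that $\cA(c)$ is $L$-wide provided that
\begin{equation}\label{eq:gap}
\lambda(c)=0\quad\text{or}\quad|\lambda(c)|>\tbinom Mn L\qquad\text{for every }\lambda\in\Lambda .
\end{equation}
Indeed, a cell $\tau$ is the sum of its recession cone and the convex hull of its vertices, of which there are at most $\binom Mn$. For $i\notin I(\tau)$, the function $l_i$ does not change sign on $\tau$. Either it is non-zero at some vertex, or its linear part is non-zero on the relative interior of the recession cone. The required point is the barycentre of the vertices plus a large multiple of a vector in that relative interior.

Start with $E_0=\R^M$. Suppose that $c^k\in E_k$ and that $Z$ is $r_k$-close to $\cA(c^k)$. If \eqref{eq:gap} holds for $c^k$ with $L=\kappa r_k$, we stop. Otherwise, choose a form $\lambda$ that violates it, put $E_{k+1}=E_k\cap\ker\lambda$, and let $c^{k+1}$ be the orthogonal projection of $c^k$ onto $E_{k+1}$. Only finitely many pairs $(E_k,\lambda)$ can occur, so
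\[
|c^{k+1}-c^k|\le C|\lambda(c^k)|\le C'r_k,\qquad C'=C'(n,d).
\]
Thus $Z$ is $r_{k+1}$-close to $\cA(c^{k+1})$, with $r_{k+1}=(1+C')r_k$. Since $\lambda(c^k)\ne0$, the dimension of $E_k$ drops at each step. The process therefore stops with some $r\le(1+C')^Mr_0$. The theorem now follows from Proposition~\ref{prop:key}, \eqref{eq:scale} and Lemma~\ref{lem:average}.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{One-Parameter Families}
The following is a quantitative form of dynamical tropicalisation for a non-trivial valuation. Convergence of the currents is treated in \cite{BD}, and convergence of the rescaled amoebas in \cite{Jon}.

\begin{corollary}\label{cor:family}
Let $\mathcal W\subseteq\C^*\times(\C^*)^n$ be an irreducible subvariety of dimension $p+1$ which dominates the first factor, with fibres $\mathcal W_t$. There is a tropical cycle $\cC$ such that
\[
\big\|m^{p-n}\Phi_m^*[\mathcal W_{e^{-m}}]-\sT_\cC\big\|_{-1}=O(1/m)
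\]
on every smooth complete toric variety $X$. The Hausdorff distance between $\frac1m\Log(\mathcal W_{e^{-m}})$ and $|\cC|$ is also $O(1/m)$.
\end{corollary}
\begin{proof}
For small $t\ne0$, the fibres are reduced, of pure dimension $p$ and of bounded degree, and $[\mathcal W_t]$ depends continuously on $t$. For each set $K$ of $p+1$ coordinates, choose a non-zero polynomial in $t$ and these coordinates which vanishes on $\mathcal W$. Let $d$ bound all the degrees involved.

Put $t=e^{-1/s}$. For a non-zero polynomial in $t$, the logarithm of its modulus is a constant multiple of $1/s$, up to $O(1)$. By Lemma~\ref{lem:close}, there are fixed $c$ and $r$ such that $\mathcal W_t$ is $r$-close to $\cA(c/s)=s^{-1}\cA(c)$ for all small $s$. This complex is $\kappa r$-wide for small $s$. Proposition~\ref{prop:key} gives tropical cycles $\cC_s$, taken from a finite list of weightings of $\cA(c)$, such that for invariant $\varphi$
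\[
\Big|\int_{\mathcal W_t}\varphi_s-\langle\sT_{\cC_s},\varphi\rangle\Big|\le Cs\|\varphi\|_{C^1}.
\]
Finitely many invariant forms with compact support in the torus distinguish the members of the list, and for these forms the integral is continuous in $s$. So $\cC_s$ is constant for small $s$. Take $s=1/m$ and apply Lemma~\ref{lem:average}. The last assertion is contained in Proposition~\ref{prop:key}.
\end{proof}

By Theorem~\ref{thm:C}, the rate for the currents cannot be improved even for a constant family.

\subsection{The Expansion of a Line}
When $\sR_1$ vanishes, the leading error can be concentrated above the origin.

\begin{example}
Let $Z=\{1+z_1+z_2=0\}$. Let $v(x)$ be the mean of $\log|1+z_1+z_2|$ over $\Log^{-1}(x)$, minus $\max\{0,-x_1,-x_2\}$. By the Lelong--Poincar\'e equation and its tropical version \cite[Section 7.2]{Bab23}, the average of $[Z]$ is $\sT_{\trop(Z)}+dd^c(v\circ\Log)$. Fix $x_1\neq0$, and regard $A=\log|1+z_1|$ as a random variable on the circle $|z_1|=e^{-x_1}$. Jensen's formula in $z_2$ gives
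\[
v(x)=\mathbb E\max\{A,-x_2\}-\max\{\mathbb EA,-x_2\}\ge0 .
\]
Integrating, and using Parseval's identity, we find
\[
\int_\R v\,dx_2=\frac12\operatorname{Var}(A)=\frac14\sum_{k\ge1}\frac{e^{-2k|x_1|}}{k^2},\qquad\int_{\R^2}v\,dx=\frac{\zeta(3)}4 .
\]
Write $dd^c\varphi^\natural=q(x)\,dx\,d\theta/(2\pi)^2$. Then \eqref{eq:ronkin} and Theorem~\ref{thm:A} give
\[
\frac1m\int_{\{1+z_1^m+z_2^m=0\}}\varphi=\langle\sT_{\trop(Z)},\varphi\rangle+\frac{\zeta(3)}{4m^3}\,q(0)+O(m^{-4}).
\]
The value $\zeta(3)$ also arises from this line in the height computations of Gualdi and Sombra \cite{GS}.
\end{example}

\begin{thebibliography}{DHL23}

\bibitem[Bab14]{Bab14} F. Babaee, \emph{Complex tropical currents, extremality, and approximations}, arXiv:1403.7456.

\bibitem[Bab23]{Bab23} F. Babaee, \emph{Dynamical tropicalisation}, J. Geom. Anal. \textbf{33} (2023); arXiv:2112.09112.

\bibitem[BD25]{BD} F. Babaee and T.-C. Dinh, \emph{Continuity of the superpotentials and slices of tropical currents}, arXiv:2506.09828.

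\bibitem[BH17]{BH} F. Babaee and J. Huh, \emph{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. \textbf{166} (2017).

\bibitem[Ber71]{Berg} G. M. Bergman, \emph{The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. \textbf{157} (1971).

\bibitem[Ber25]{Bern} B. Berndtsson, \emph{Superforms, supercurrents and convex geometry}, arXiv:2501.02896.

\bibitem[BJ17]{BJ} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. \textbf{4} (2017), 87--139.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem[DHL23]{DHL} A. Ducros, E. Hrushovski and F. Loeser, \emph{Non-Archimedean integrals as limits of complex integrals}, Duke Math. J. \textbf{172} (2023).

\bibitem[GS23]{GS} R. Gualdi and M. Sombra, \emph{Limit heights and special values of the Riemann zeta function}, arXiv preprint, 2023.

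\bibitem[Jon16]{Jon} M. Jonsson, \emph{Degenerations of amoebae and Berkovich spaces}, Math. Ann. \textbf{364} (2016).

\bibitem[Lag12]{Lag} A. Lagerberg, \emph{Super currents and tropical geometry}, Math. Z. \textbf{270} (2012).

\bibitem[LYY26]{LYY} Q. Liu, Y. Yang and Z. You, \emph{Exponential equidistribution of inverse images of algebraic cycles in projective space}, arXiv:2612.26471.

\bibitem[MR19]{MR} G. Mikhalkin and J. Rau, \emph{Spines for amoebas of rational curves}, Enseign. Math. \textbf{65} (2019).

\bibitem[PR04]{PR} M. Passare and H. Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. \textbf{121} (2004).

\bibitem[ST08]{ST} B. Sturmfels and J. Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008).

\bibitem[Taf11]{Taf} J. Taflin, \emph{Equidistribution speed towards the Green current for endomorphisms of $\P^k$}, Adv. Math. \textbf{227} (2011).

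\bibitem[Tev07]{Tev} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007).

\end{thebibliography}
\end{document}
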